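\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[linktocpage]{hyperref}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\kk}{\mathbb{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Maximal log Fano manifolds: a short proof]
{A short proof that maximal log Fano manifolds are generalized Bott towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loginov and Moraga showed that a log Fano manifold of dimension $n$ with $n$
boundary components is a toric pair whose underlying variety is a generalized
Bott tower. We deduce their theorem directly from Kawamata--Viehweg vanishing
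and the cone theorem.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, the ground field $\kk$ is algebraically closed and has
characteristic zero. A \emph{log Fano manifold} $(X,\Delta)$ consists of a
smooth projective variety $X$ and a reduced simple normal crossing divisor
$\Delta$ for which $L=-K_X-\Delta$ is ample. Maeda classified these pairs in
dimension at most three~\cite{Ma83}, and K.~Fujita treated those of large
index~\cite{F14}. The number of components of $\Delta$ never exceeds
$\dim X$, see~\cite{F14,Lo19}, and the pair is called \emph{maximal} when the
two numbers agree.

Maximal pairs were described in all dimensions by Loginov and Moraga. To state
their result, call $(X,\Delta)$ \emph{toric} if $X$ is a toric variety for some
torus action preserving $\Delta$. A \emph{generalized Bott tower} is a variety
obtained from a point by repeatedly taking the projectivization of a direct sum
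of line bundles.

\begin{theorem}[{\cite[Theorem 1.1]{LM20}}]
\label{thm-main}
The boundary $\Delta$ of an $n$-dimensional log Fano manifold $(X,\Delta)$ has
at most $n$ components. When it has exactly $n$, the pair $(X,\Delta)$ is toric
and $X$ is a generalized Bott tower.
\end{theorem}

The purpose of this article is to give a short proof of Theorem~\ref{thm-main}.
The only earlier proof known to us is the one in~\cite{LM20}. It establishes nine
assertions by simultaneous induction, starting from the classification of
surfaces, and it splits into two cases according to the Picard number. Besides
vanishing and the cone theorem, it uses nef value morphisms, Wi\'sniewski's
inequality, a Hilbert scheme of lines, the Kobayashi--Ochiai theorem,
T.~Fujita's criterion for projective bundles, the gluing of complements along
$\Delta$, and toric Mori theory. The proof below needs none of these further
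tools. Its induction starts from a point, carries two assertions, and does not
split according to the Picard number.

We keep the general plan of~\cite{LM20}: contract a suitable one-dimensional
stratum of $\Delta$, show that another stratum is a section, and use vanishing
to find one more horizontal divisor. The intermediate Theorem~\ref{thm-structure}
is also essentially contained in~\cite[Theorem~5.1]{LM20}. What changes is the
way in which the curve is found and the bundle is recognized. No result
of~\cite{LM20} is assumed. We do not revisit the application to semistable
degenerations given there.

\section{Sketch of the proof}

Let $\Delta=D_1+\dots+D_n$, and let $l_i$ be the intersection of all components
other than $D_i$. This is a curve with $L\cdot l_i=D_i\cdot l_i=1$. The argument
has three steps.

First, we show that an extremal ray on which $D_i$ is positive must be spanned
by $l_i$, see Proposition~\ref{prop-rays}. Thus each component of $\Delta$ is
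positive on at most one extremal ray.

Second, we write the curve class $L^{n-1}$ as a sum of extremal classes and pick
the curve $l_i$ with the largest coefficient. A component of $\Delta$ negative
on this curve would have non-positive degree on $L^{n-1}$, which is absurd. So
we obtain an extremal ray $R$ on which all components are non-negative, see
Proposition~\ref{prop-free}.

Third, let $Z$ be the intersection of the components that are positive on $R$.
The contraction of $R$ turns out to be a retraction of $X$ onto $Z$. The
equations of these components, together with one section lifted from $Z$, define
a finite morphism from $X$ to the projective completion of the normal bundle of
$Z$. This morphism has degree one. In this way the bundle structure, its
splitting and the position of $\Delta$ are obtained at once.

Several local arguments are borrowed. Lemma~\ref{lem-strata} is the usual
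connectedness argument, compare~\cite[Lemma~2.4]{Ma83}
and~\cite[Theorem~3.3]{Lo19}. The study of extremal rays that are positive on a
given divisor is a standard method, see~\cite{Ca09,F14}. The use of vanishing on
one-dimensional fibers in Lemma~\ref{lem-line} follows Mori~\cite{Mo88}. The
proof of Proposition~\ref{prop-rays} is the classical argument that functions
near a subvariety with ample normal bundle are constant,
see~\cite[Chapter~III]{Ha70}.

\section{Preliminaries}

Varieties and curves are irreducible, reduced and projective. We use the same
letter for a Cartier divisor and its line bundle. The bundle
$\pp_Z(\mathscr{E})$ parametrizes rank one quotients of $\mathscr{E}$. If
$\mathscr{E}$ is a direct sum of line bundles, then the pull-back of each summand
maps to $\oo(1)$. We call the zero divisor of this map the \emph{coordinate
hyperplane} of the summand.

\subsection{Vanishing and contractions}
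Apart from basic algebraic geometry, we rely on the following two theorems.

\begin{theorem}[Kawamata--Viehweg vanishing, {\cite[Theorem 1-2-3]{KMM87}}]
\label{thm-vanishing}
Let $\pi\colon X\to Y$ be a surjective morphism of varieties with $X$ smooth.
Let $B$ be a $\mathbb{Q}$-divisor on $X$ with simple normal crossing support and
coefficients in $[0,1)$. If $M$ is a Cartier divisor and $M-K_X-B$ is $\pi$-nef
and $\pi$-big, then $R^q\pi_*\oo_X(M)=0$ for $q>0$.
\end{theorem}

The next statement is the cone theorem for the klt pair
$(X,(1-\epsilon)\Delta)$, where $0<\epsilon\ll1$ is rational.

\begin{theorem}[{\cite[Theorem 3.7]{KM98}}]
\label{thm-cone}
Let $(X,\Delta)$ be a log Fano manifold. The cone $\NE(X)$ is generated by
finitely many extremal rays, each spanned by the class of a curve. Every extremal
ray $R$ has a contraction, that is, a morphism $\pi\colon X\to Y$ onto a variety
with $\pi_*\oo_X=\oo_Y$ which contracts exactly the curves with class in $R$.
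A line bundle of degree zero on $R$ is the pull-back of a line bundle on $Y$.
\end{theorem}

A divisor $M$ with $M\cdot R>0$ is ample on the fibers of $\pi$, because
$aM-bL$ is a pull-back for suitable positive integers $a$ and $b$.

\subsection{Strata of the boundary}
Let $(X,\Delta)$ be a log Fano manifold, and let $D_1,\dots,D_r$ be the
components of $\Delta$. For $I\subset\{1,\dots,r\}$, the \emph{stratum} $D_I$ is
the scheme-theoretic intersection $\bigcap_{i\in I}D_i$, with $D_\emptyset=X$.
It is smooth by the normal crossing condition.

\begin{lemma}
\label{lem-strata}
For every stratum $Z=D_I$ the following hold:
\begin{enumerate}
\item $Z$ is non-empty and irreducible of codimension $|I|$. With the boundary
$\Delta_Z=\sum_{j\notin I}D_j|_Z$ it is a log Fano manifold, and the divisors
$D_j|_Z$, $j\notin I$, are distinct prime divisors.
\item For every nef Cartier divisor $M$, the restriction map
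$H^0(X,M)\to H^0(Z,M|_Z)$ is surjective.
\end{enumerate}
In particular, $r\leq\dim X$.
\end{lemma}

\begin{proof}
Let $\Delta'$ be a sum of distinct components of $\Delta$, and put
$B=(1-\epsilon)(\Delta-\Delta')$. For $M$ nef and $0<\epsilon\ll1$, the divisor
$M-\Delta'-K_X-B=M+L+\epsilon(\Delta-\Delta')$ is ample. By
Theorem~\ref{thm-vanishing},
\begin{equation}
\label{eq-vanishing}
H^1(X,M-\Delta')=0.
\end{equation}
Taking $M=0$ and $\Delta'=D_i+D_j$, we see that $\kk$ surjects onto
$H^0(\oo_{D_i+D_j})$. Hence any two boundary components of a log Fano manifold
meet.

By adjunction, $(D_i,(\Delta-D_i)|_{D_i})$ is a log Fano manifold. For $j\neq i$,
the irreducible components of $D_i\cap D_j$ are among its boundary components, so
any two of them meet. Since $D_i\cap D_j$ is smooth, it is irreducible. For
different $j$ these divisors on $D_i$ are distinct by the normal crossing
condition. This proves (1) for $I=\{i\}$, and~\eqref{eq-vanishing} with
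$\Delta'=D_i$ proves (2) for $I=\{i\}$. Both claims follow for all $I$ by
induction on $|I|$. The bound on $r$ is (1) for $I=\{1,\dots,r\}$.
\end{proof}

\section{Extremal rays of maximal log Fano manifolds}
\label{sec-rays}

From here on, $(X,\Delta)$ is a maximal log Fano manifold of dimension $n\geq1$.
By Lemma~\ref{lem-strata}, the intersection $D_1\cap\dots\cap D_n$ is a reduced
point $p$, and each $l_i=\bigcap_{j\neq i}D_j$ is a smooth curve. As
in~\cite{LM20}, we call $l_1,\dots,l_n$ the \emph{stratum lines}. Adjunction
gives $0<L\cdot l_i=-\deg(K_{l_i}+p)=1-2g(l_i)$, so
\begin{equation}
\label{eq-degrees}
L\cdot l_i=D_i\cdot l_i=1.
\end{equation}
Each stratum $D_I$ is again a maximal log Fano manifold, and its stratum lines
are the $l_j$ with $j\notin I$.

\begin{theorem}
\label{thm-structure}
A maximal log Fano manifold $(X,\Delta)$ of dimension $n\geq 1$ has the
following properties:
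\begin{enumerate}
\item \label{it-pic} $D_1,\dots,D_n$ generate the group $\Pic(X)$;
\item \label{it-cone} $l_1,\dots,l_n$ generate the cone $\NE(X)$;
\item \label{it-bundle} for some stratum $Z=D_I$ with $I\neq\emptyset$ there is
an isomorphism
\[
X\simeq\pp_Z(\mathscr{E}),\qquad
\mathscr{E}=\oo_Z\oplus\bigoplus_{i\in I}\oo_Z(-D_i).
\]
For $i\in I$ it takes $D_i$ to the coordinate hyperplane of $\oo_Z(-D_i)$, and
for $j\notin I$ it takes $D_j$ to the pull-back of $D_j|_Z$.
\end{enumerate}
\end{theorem}

The proof is by induction on $n$ and ends in Section~\ref{sec-proof}. Assertions
(\ref{it-pic}) and (\ref{it-cone}) are trivial for a point, so we assume that
they hold for every stratum other than $X$.

\begin{lemma}
\label{lem-line}
Let $R$ be an extremal ray of $\NE(X)$ such that $D_j\cdot R\neq0$ for some $j$.
Then $R$ is spanned by a stratum line.
\end{lemma}

\begin{proof}
If $n=1$, then $X=l_1$. Let $n\geq2$, and let $\pi\colon X\to Y$ be the
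contraction of $R$. By induction, the class of a curve in $\Delta$ is a
non-negative combination of stratum lines. As $R$ is extremal, it suffices to
show that $\pi$ contracts a curve in $\Delta$.

Suppose that it does not. Then all components of $\Delta$ are non-negative on
$R$, and so $\Delta\cdot R>0$. A fiber of dimension at least two would meet
$\Delta$ in a positive-dimensional set. Hence all fibers have dimension at most
one, and $R^2\pi_*$ vanishes on coherent sheaves. Thus, for every contracted
curve $C$ and Cartier divisor $M$, the sheaf $R^1\pi_*\oo_X(M)$ surjects onto the
skyscraper sheaf $H^1(C,M|_C)$. Since $\chi(C,M|_C)=M\cdot C+1-p_a(C)$, we get
\begin{equation}
\label{eq-bound}
R^1\pi_*\oo_X(M)=0\quad\Longrightarrow\quad M\cdot C\geq-1.
\end{equation}

By Theorem~\ref{thm-vanishing}, this applies to $M=-\Delta=K_X+L$. So
$\Delta\cdot C=1$ for every contracted curve $C$. A curve through $p$ that is not
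contained in $\Delta$ has degree at least $n\geq2$ on $\Delta$. Therefore no
contracted curve passes through $p$. It follows that $\dim Y=n$, so $\pi$ is
birational. Now the zero divisor is $\pi$-nef and $\pi$-big,
and~\eqref{eq-bound} applies to $M=K_X$ as well. This contradicts
$K_X\cdot C=-L\cdot C-\Delta\cdot C\leq-2$.
\end{proof}

\begin{proposition}
\label{prop-rays}
Let $R$ be an extremal ray for which $I=\{i\mid D_i\cdot R>0\}$ is non-empty.
Then the contraction $\pi$ of $R$ maps the stratum $F=\bigcap_{j\notin I}D_j$ to
a point. In particular, $[l_i]\in R$ for every $i\in I$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-line}, some stratum line $l=l_a$ spans $R$, and $a\in I$
by~\eqref{eq-degrees}. Let $\mathscr{I}$ be the ideal sheaf of $l$ in $F$. The
curve $l$ is cut out transversally on $F$ by the $D_i$ with
$i\in I\setminus\{a\}$, so
\[
\mathscr{I}/\mathscr{I}^2\simeq\bigoplus_{i\in I\setminus\{a\}}\oo_l(-D_i).
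\]
All summands have negative degree. Hence
$\mathscr{I}^m/\mathscr{I}^{m+1}\simeq\operatorname{Sym}^m(\mathscr{I}/\mathscr{I}^2)$
has no non-zero global sections for $m\geq1$. Let $g$ be a function that is
regular near the point $\pi(l)$ and vanishes there. Then $\pi^*g|_F$ lies in
$\mathscr{I}$, and successively in every power of $\mathscr{I}$. Since $F$ is a
variety, $\pi^*g|_F=0$ by Krull's intersection theorem. This holds for all such
$g$, so $\pi(F)=\pi(l)$. Finally, $l_i\subset F$ for $i\in I$.
\end{proof}

\section{Finding a free line}

In~\cite{LM20}, a stratum line is called \emph{free} if its normal bundle is a
sum of line bundles of non-negative degree. Equivalently, every component of
$\Delta$ is non-negative on it. We now find a line that is both free and
extremal.

\begin{proposition}
\label{prop-free}
Some stratum line $l$ spans an extremal ray and satisfies $D_j\cdot l\geq0$ for
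all $j$.
\end{proposition}

\begin{proof}
Since $L$ is ample, the class $L^{n-1}$ lies in $\NE(X)$. Choose a decomposition
\[
L^{n-1}=\sum_R\gamma_R,\qquad \gamma_R\in R,
\]
where $R$ runs over the extremal rays. For each $j$ we have
$D_j\cdot L^{n-1}>0$, so $D_j$ is positive on some extremal ray. By
Proposition~\ref{prop-rays}, the only such ray is
$R_j=\mathbb{R}_{\geq0}[l_j]$. Write $\gamma_{R_j}=c_j[l_j]$ with $c_j\geq0$, and
choose $a$ for which $c_a$ is largest.

Suppose that $D_j\cdot l_a\leq-1$ for some $j$. Then $R_a\neq R_j$. As $D_j$ is
non-positive on all extremal rays other than $R_j$, we obtain
\[
0<D_j\cdot L^{n-1}\leq c_j(D_j\cdot l_j)+c_a(D_j\cdot l_a)\leq c_j-c_a\leq0.
\]
This is absurd, so $l=l_a$ has the required properties.
\end{proof}

\begin{example}
Let $X$ be the blow-up of $\pp^n$ at a point, $n\geq2$. Let $D_1$ be the
exceptional divisor, and let $D_2,\dots,D_n$ be the strict transforms of general
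hyperplanes through the point. Then
$L^{n-1}\equiv 2^{n-1}l_1+(2^{n-1}-1)l_2$. The largest coefficient selects $l_1$,
a fiber of the projection $X\to\pp^{n-1}$. By comparison, for $n\geq4$ the nef
value morphism of $L$ contracts $l_2$ and is birational,
see~\cite[Section~4]{LM20}.
\end{example}

\section{Proof of Theorems \ref{thm-structure} and \ref{thm-main}}
\label{sec-proof}

Fix a line $l$ as in Proposition~\ref{prop-free}, and let $\pi\colon X\to Y$ be
the contraction of its ray. Put
\[
I=\{i\mid D_i\cdot l>0\},\qquad Z=D_I,\qquad F=\bigcap_{j\notin I}D_j.
\]
By~\eqref{eq-degrees}, the set $I$ is non-empty. For $i\in I$, the lines $l_i$
and $l$ are numerically proportional by Proposition~\ref{prop-rays}, and both
have degree one on $L$. So $l_i\equiv l$, and
\begin{equation}
\label{eq-zero-one}
D_i\cdot l=1\ \text{ for } i\in I,\qquad D_j\cdot l=0\ \text{ for } j\notin I.
\end{equation}

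\begin{lemma}
\label{lem-section}
For $j\notin I$, the divisor $D_j$ is the pull-back of an effective Cartier
divisor on $Y$. The morphism $\pi|_Z\colon Z\to Y$ is an isomorphism.
\end{lemma}

\begin{proof}
For $j\notin I$, the line bundle $\oo_X(D_j)$ descends to $Y$ by
Theorem~\ref{thm-cone}. Its sections descend too, because $\pi_*\oo_X=\oo_Y$.
Thus $D_j=\pi^*G_j$ for an effective Cartier divisor $G_j$. The intersection of
these $n-|I|$ divisors $G_j$ is the set $\pi(F)$, which is a point by
Proposition~\ref{prop-rays}. Hence $\dim Y\leq n-|I|=\dim Z$, and it remains to
show that $\pi|_Z$ is a closed embedding.

A contracted curve in $Z$ would have degree zero on all $D_j|_Z$ with
$j\notin I$. These divisors generate $\Pic(Z)$ by induction, so there is no such
curve and $\pi|_Z$ is finite. We may therefore choose a very ample line bundle
$A$ on $Y$ such that $\pi^*A|_Z$ is very ample. By Lemma~\ref{lem-strata}(2),
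the map
\[
H^0(Y,A)=H^0(X,\pi^*A)\longrightarrow H^0(Z,\pi^*A|_Z)
\]
is surjective. So the composition $Z\to Y\subset\pp(H^0(Y,A))$ is a closed
embedding, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-structure}]
Identify $Y$ with $Z$ by Lemma~\ref{lem-section}. Then $\pi\colon X\to Z$ is a
retraction, and $D_j=\pi^*(D_j|_Z)$ for $j\notin I$. Consider the divisor class
\[
H=L-\pi^*(L|_Z),\qquad\text{for which}\qquad H|_Z\sim0,\quad H\cdot l=1.
\]
For any divisor class $M$, the class $M-(M\cdot l)L$ has degree zero on $l$. By
Theorem~\ref{thm-cone} it is a pull-back, necessarily of its own restriction to
$Z$. In other words, $M\sim\pi^*(M|_Z)+(M\cdot l)H$. In particular,
by~\eqref{eq-zero-one},
\begin{equation}
\label{eq-H}
D_i\sim\pi^*(D_i|_Z)+H\qquad\text{for } i\in I.
\end{equation}
So $\Pic(X)$ is generated by $\pi^*\Pic(Z)$ and any one $D_i$ with $i\in I$. By
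induction, $\pi^*\Pic(Z)$ is generated by the $D_j$ with $j\notin I$. This proves
(\ref{it-pic}). Consequently Lemma~\ref{lem-line} applies to every extremal ray,
which proves (\ref{it-cone}).

We turn to (\ref{it-bundle}). We have $H\cdot l_i=1$ for $i\in I$, while
$H\cdot l_j=0$ for $j\notin I$ because $l_j\subset Z$. By (\ref{it-cone}), $H$ is
nef. Lemma~\ref{lem-strata}(2) gives a section $s_0\colon\oo_X\to\oo_X(H)$ that
vanishes nowhere on $Z$. For $i\in I$, the equivalence~\eqref{eq-H} gives a map
$s_i\colon\pi^*\oo_Z(-D_i)\to\oo_X(H)$ with zero divisor $D_i$. The common zero
locus of the $s_i$, $i\in I$, is $Z$. Together with $s_0$, they therefore form a
surjection $\pi^*\mathscr{E}\to\oo_X(H)$. It defines a morphism over $Z$
\[
f\colon X\to\pp_Z(\mathscr{E}),\qquad f^*\oo(1)\simeq\oo_X(H),\qquad
f^*E_i=D_i\ \text{ for } i\in I,
\]
where $E_i$ is the coordinate hyperplane of $\oo_Z(-D_i)$.

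Since $H$ is ample on the fibers of $\pi$, the morphism $f$ is finite. Its source
and target are smooth varieties of dimension $n$, so it is surjective and flat.
The scheme-theoretic preimage of $Z'=\bigcap_{i\in I}E_i$ is
$\bigcap_{i\in I}D_i=Z$. Both $Z$ and $Z'$ are sections over the base, so
$f^{-1}(Z')\to Z'$ is an isomorphism. Hence $f$ has degree one and is an
isomorphism. The components of $\Delta$ are $f^*E_i$ and $\pi^*(D_j|_Z)$, as
required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The bound on the number of components is part of Lemma~\ref{lem-strata}. For
maximal pairs we use induction on $n$, the case of a point being trivial. Write
$X=\pp_Z(\mathscr{E})$ as in Theorem~\ref{thm-structure}(\ref{it-bundle}). The
pair $(Z,\Delta_Z)$ is maximal of smaller dimension. So $Z$ is a generalized Bott
tower, and then so is $X$.

Moreover, $(Z,\Delta_Z)$ is toric for the action of some torus $T$. The group
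$\Pic(Z)$ is generated by the $T$-invariant divisors $D_j|_Z$, $j\notin I$, so
each summand of $\mathscr{E}$ admits a $T$-linearization. Let $\mathbb{G}_m^I$
act on $\mathscr{E}$ by scaling the summands $\oo_Z(-D_i)$. We get an action of
the torus $T\times\mathbb{G}_m^I$ on $X$. It is simply transitive on the set of
points that lie over the open orbit of $Z$ and on no coordinate hyperplane. It
preserves the coordinate hyperplanes and the pull-backs of the components of
$\Delta_Z$, hence it preserves $\Delta$. Thus $(X,\Delta)$ is toric.
\end{proof}

\end{document}
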